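\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\def\gG{\mathfrak G}\def\gH{\mathfrak H}\def\gM{\mathfrak M}\def\gN{\mathfrak N}
\def\gP{\mathfrak P}\def\gK{\mathfrak K}\def\ga{\mathfrak a}
\def\R{\mathbb R}\def\C{\mathbb C}\def\cU{\mathcal U}\def\cD{\mathcal D}
\def\cH{\mathcal H}\def\cK{\mathcal K}\def\cL{\mathcal L}\def\eps{\varepsilon}
\def\Ad{\operatorname{Ad}}\def\Tr{\operatorname{Tr}}\def\id{\mathrm{id}}

\begin{document}
\title[Deformation of measured quantum groupoids]{Galois actions and 2-cocycle deformations of measured quantum groupoids over an arbitrary basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Commer proved that a 2-cocycle deformation of a locally compact quantum group is a locally compact quantum group. Enock asked the same question for measured quantum groupoids and gave sufficient conditions. We solve this problem for algebras with separable predual. The answer is negative in general: over the hyperfinite $\mathrm{II}_1$ factor, a deformation may have no Haar operator-valued weight. It is positive for all measured quantum groupoids with basis $N$ if and only if no non-zero finite direct summand of $N$ is stably isomorphic to a continuous core. The same condition governs reflection through a Galois action. On the way, we show that a trace-preserving flow on a $\mathrm{II}_\infty$ factor has a cocycle perturbation fixing any given finite projection.
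\end{abstract}
\maketitle

\section{Introduction}

\subsection{}
A measured quantum groupoid (\cite{L}, \cite{E1}) is a Hopf-bimodule in the sense of Vallin \cite{Val}, together with left and right Haar operator-valued weights and a compatible weight on the basis. With basis $\C$, one recovers the locally compact quantum groups of Kustermans and Vaes \cite{KV}.

\subsection{}
In \cite{DC}, De Commer showed that any ergodic Galois action of a locally compact quantum group produces a second, ``reflected'', quantum group. He deduced that a coproduct twisted by a unitary 2-cocycle always has Haar weights.

\subsection{}
In \cite{E3}, Enock carried this construction over to measured quantum groupoids, under an extra hypothesis: the Galois action must belong to a \emph{Galois system}, which includes an invariant weight satisfying a modular condition. For the deformation problem he obtained sufficient conditions on the cocycle (\cite{E3}, 7.9, 7.11, 7.12). We know of no later progress on either question.

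It is also asserted in (\cite{E3}, 4.7 and 7.7(xiii)) that no hypothesis is needed over a finite sum of factors. The proof of 4.7 takes a flow which is trivial on the center to be inner, so it only covers factors of type I. We shall see that both assertions fail for the hyperfinite $\mathrm{II}_1$ factor. The results of \cite{E3} which we quote do not depend on 4.7.

\subsection{}
Here we settle both questions. All von Neumann algebras have separable predual, and $F=\cL(\ell^2)$. A \emph{scaling summand} of $N$ is a non-zero \emph{finite} direct summand $Nz$ such that $Nz\otimes F$ has a normal semi-finite faithful trace $\tau$ and a flow $\gamma$ with $\tau\circ\gamma_t=e^{-t}\tau$. By Takesaki's structure theorem, this means that $Nz\otimes F$ is a continuous core. Our main result (\ref{main}) is the equivalence of the following properties:
{\it
\begin{itemize}
\item every 2-cocycle deformation of every measured quantum groupoid with basis $N$ is a measured quantum groupoid, for some weight on $N$;
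\item every Galois action with invariant subalgebra $N$ can be reflected to a measured quantum groupoid;
\item $N$ has no scaling summand.
\end{itemize}}
\noindent They hold for every properly infinite $N$. An abelian $N$ has them if and only if it is atomic. A factor fails them if and only if it is of type $\mathrm{II}_1$ and $N\otimes F$ has a trace-scaling flow. Over any basis, we also give a necessary and sufficient condition for an individual action or cocycle (\ref{criterion}).

\subsection{}
The case of type $\mathrm{II}_1$ needs a result on flows (\ref{vanish}), which amounts to the vanishing of 2-cohomology for all cocycle actions of $\R$ on $\mathrm{II}_1$ factors. Vanishing is known for properly infinite algebras \cite{Su}, for free cocycle actions of discrete amenable groups \cite{P}, and for centrally free ones of amenable groups with a compact open subgroup \cite{N}. For $\R$ and $\mathrm{II}_1$ factors, we have found it only under the Rohlin property (\cite{MT}, 5.5). Our proof uses Connes' joint distribution technique \cite{C} and a maximality argument in the manner of Connes and St\o rmer \cite{CS}.

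\subsection{}
Chapter \ref{pre} fixes notations and states the results we quote. Chapters \ref{flows} and \ref{tame} concern flows only. In chapter \ref{systems} we construct Galois systems, and in chapter \ref{haar} we describe all Haar operator-valued weights. Chapter \ref{cocycles} shows that every possible obstruction comes from a 2-cocycle, and proves the main theorem. Examples are in chapter \ref{examples}.

\section{Preliminaries}\label{pre}
Weights, traces and operator-valued weights are normal, semi-finite and faithful. We freely use Connes' cocycle theorem and its converse, Haagerup's existence and uniqueness theorem for operator-valued weights, and Takesaki duality \cite{T}.

\subsection{Flows}
A \emph{flow} is a continuous one-parameter automorphism group $\gamma$. A $\gamma$-cocycle is a continuous unitary path with $w_{s+t}=w_s\gamma_s(w_t)$. The flow $\gamma^w_t=\Ad w_t\circ\gamma_t$ is then called \emph{equivalent} to $\gamma$.

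A flow on $N\otimes F$ \emph{descends} if it is equivalent to a flow $\theta\otimes\id$, that is, to one fixing $1\otimes F$ pointwise. It is \emph{tame} if, moreover, $\theta$ can be chosen to preserve a weight on $N$. We say that $N$ is \emph{tame} if all flows on $N\otimes F$ are tame.

The next lemma is the usual stabilization trick \cite{CT}. We identify $\ell^2$ with $L^2(\R)$, and write $\lambda_t$ for the translations and $e_{ij}$ for matrix units of $F$.

\subsubsection{Lemma}\label{stab}
{\it Let $\gamma$ be a flow on a properly infinite algebra $C$.

(i) There is an isomorphism $C\otimes F\to C$ which sends $\tau\otimes\Tr$ to $\tau$ for every trace $\tau$, and sends $\gamma\otimes\id$ and $\gamma\otimes\Ad\lambda$ to flows equivalent to $\gamma$.

(ii) Some flow equivalent to $\gamma$ preserves a weight.

(iii) Every properly infinite algebra $N$ is tame.}

\begin{proof}
Take isometries $v_i\in C$ with $\sum v_iv_i^*=1$, and send $x\otimes e_{ij}$ to $v_ixv_j^*$. Then $\gamma\otimes\id$ becomes $\gamma^w$, with $w_t=\sum v_i\gamma_t(v_i^*)$, which gives (i). The flow $\gamma\otimes\Ad\lambda$ is integrable, so it preserves a weight, which gives (ii). For $C=N\otimes F$ with $N$ properly infinite, we can arrange that $v_iv_j^*=1\otimes e_{ij}$. Then $\gamma^w=\theta\otimes\id$, and we apply (ii) to $\theta$.
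\end{proof}

\subsection{Measured quantum groupoids (\cite{L}, \cite{E1})}
Let $\gH=(N,M,\alpha,\beta,\Gamma)$ be a Hopf-bimodule. We write $\otimes_N$ for the relative tensor product ${}_\beta\otimes_\alpha$ and $*$ for the fiber product. Thus $\Gamma:M\to M*M$ is coassociative, $\Gamma(\alpha(n))=\alpha(n)\otimes_N1$ and $\Gamma(\beta(n))=1\otimes_N\beta(n)$.

An operator-valued weight $T:M\to\alpha(N)$ is left-invariant if $(\id*T)\Gamma(x)=T(x)\otimes_N1$ for $x\in\gM_T^+$. Right-invariance of $T':M\to\beta(N)$ is defined symmetrically. These notions do not depend on the space on which $M$ acts. If this space is $\cH=\cK\otimes L^2(N)$, with $\beta$ the right action on $L^2(N)$, then
\begin{equation}\label{coord}
\begin{gathered}
\cH\otimes_N\cH=\cK\otimes\cH,\qquad y\otimes_N1=(\id\otimes\alpha)(y),\qquad 1\otimes_Ny=1\otimes y,\\
\id*T=\id\otimes T,\qquad \id*\Gamma=\id\otimes\Gamma .
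\end{gathered}
\end{equation}

A measured quantum groupoid is $\gG=(\gH,T,T',\nu)$, where $T$ is left-invariant, $T'$ is right-invariant, and $\nu$ is a weight on $N$ such that the modular groups of $\Phi=\nu\alpha^{-1}T$ and $\nu\beta^{-1}T'$ commute. There is a flow $\gamma$ on $N$, \emph{the flow of $\gG$}, with
\begin{equation}\label{gamma}
\sigma_t^\Phi\circ\beta=\beta\circ\gamma_t,\qquad \nu\circ\gamma_t=\nu .
\end{equation}
This invariance of $\nu$ is an axiom in \cite{L}, and is listed as a consequence in (\cite{E1}, 3.8). We count \eqref{gamma} as part of the definition, and check it whenever we construct a measured quantum groupoid. A Hopf-bimodule is \emph{measurable} if it underlies a measured quantum groupoid.

By (\cite{E1}, 3.8), $\gG$ has a modulus $\delta$ and a co-inverse $R$. The latter is an involutive anti-automorphism with $R\alpha=\beta$. It exchanges left- and right-invariant operator-valued weights, and $\sigma^\Phi$ commutes with $\sigma^{\Phi\circ R}$. We write $H=H_\Phi$, $J=J_\Phi$, and $\widehat M$ for the algebra of the dual $\widehat\gG$.

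A \emph{2-cocycle} is a unitary $\Omega\in M*M$, commuting with $\alpha(N)\otimes_N1$ and $1\otimes_N\beta(N)$, such that
\[(1\otimes_N\Omega)(\id*\Gamma)(\Omega)=(\Omega\otimes_N1)(\Gamma*\id)(\Omega).\]
Replacing $\Gamma$ by $\Ad\Omega\circ\Gamma$ gives a Hopf-bimodule $\gH_\Omega$.

\subsection{Ampliation}\label{ampl}
Let $\gH^\infty$ be the Hopf-bimodule with basis $N\otimes F$, algebra $M\otimes F\otimes F^o$, structure maps $n\otimes f\mapsto\alpha(n)\otimes f\otimes1$ and $n\otimes f\mapsto\beta(n)\otimes1\otimes f^o$, and coproduct $\Gamma\otimes\id$. This makes sense because $L^2(F)\otimes_FL^2(F)=L^2(F)$, so that the new fiber product is $(M*M)\otimes F\otimes F^o$.

Every Hopf-bimodule with basis $N\otimes F$ has this form: the two copies of $F$ are commuting type I subfactors, which split off. Its 2-cocycles commute with $F\otimes F^o$, so they are the $\Omega\otimes1$, with $\Omega$ a 2-cocycle of $\gH$. We have $(\gH^\infty)_{\Omega\otimes1}=(\gH_\Omega)^\infty$.

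For $S:M\to\alpha(N)$, put $S^\infty=S\otimes\id\otimes\Tr$. Then $\id*S^\infty=(\id*S)\otimes\id\otimes\Tr$, so $S$ is left-invariant if and only if $S^\infty$ is. (In one direction, test on $x\otimes1\otimes e_{11}^o$. In the other, expand $\Tr$ as a sum of vector states and slice the remaining copy of $F$.) The same holds on the right.

\subsection{Galois actions (\cite{E3})}\label{galois}
Let $(b,\ga)$ be an integrable action of $\gG$ on $A$, with invariant subalgebra $B$, and let $T_\ga=(\id*\Phi)\ga$. On $X=L^2(A)$, let $r$ be the inclusion of $B$, and put $s(x)=J_Ax^*J_A$. Fix a weight $\psi_0$ on $B$, and let $\psi_1=\psi_0\circ T_\ga$. Numbers in brackets refer to \cite{E3}.

\smallskip
(G1) [3.6, 3.8] There are an isometry $G:X\otimes_BX\to X{}_b\otimes_\alpha H$ and a representation $\mu$ of $\widehat M'$ on $X$ such that $(1\otimes_Nm)G=G(\mu(m)\otimes_B1)$ and
\begin{equation}\label{G}
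(1\otimes_NJeJ)\,G(\Lambda_{\psi_1}(x)\otimes_{\psi_0}\zeta)=\ga(x)(\zeta\otimes_\nu J\Lambda_\Phi(e))
\end{equation}
for $x\in\gN_{T_\ga}\cap\gN_{\psi_1}$, $\zeta\in D(X_b,\nu^o)$ and $e\in\gN_\Phi$.

\smallskip
The action is \emph{Galois} if $G$ is unitary. In (G2)--(G4), it is assumed to be Galois, and $D(X_b,\nu^o)\cap D({}_rX,\psi_0)$ is assumed dense. This density always holds, since the vectors bounded on both sides are dense in any bimodule (\cite{OOT}, Theorem 1).

\smallskip
(G2) [5.4] With the coproduct $x\mapsto G^*(x\otimes_N1)G$ and the maps $r,s$, the algebra $\mu(\widehat M')'$ is a Hopf-bimodule $\gP(\ga)$ with basis $B$.

\smallskip
(G3) [4.4] The group $K^{it}=G^*(1\otimes_NJ\delta^{it}J)G$ is the standard implementation, on $X\otimes_BX=L^2(s(B)')$, of a flow $\rho$ on $s(B)'$ which fixes $A$ pointwise.

\smallskip
(G4) [4.5, 4.8, 5.5, 5.6, 5.11] Suppose that a one-parameter unitary group $d_t$ in $A$ satisfies $K^{it}(\xi\otimes_{\psi_0}\eta)=J_Ad_tJ_A\xi\otimes_{\psi_0}d_t\eta$. Then $\ga$ and $\psi_0$ belong to a Galois system: there is an invariant weight on $A$ whose modular group commutes with $\sigma^{\psi_1}$. Moreover, $\gP(\ga)$ has left- and right-invariant operator-valued weights whose compositions with $\psi_0$ have commuting modular groups. The left one of these groups is implemented by $P_A^{it}J_Ad_tJ_A$, where $P_A^{it}$ commutes with $J_A$ and implements $\sigma_t^{\psi_0}$ on $B$. (The reflected measured quantum groupoid is the dual of the resulting one.)

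\smallskip
(G5) [7.4, 7.5(ii) and (iv), 7.6, 7.7(ii)] If $\Omega$ is a 2-cocycle of $\gG$, there is a Galois action $\ga_\Omega$ of $\widehat\gG$, with invariant subalgebra isomorphic to $N$, such that $\gP(\ga_\Omega)\cong\gH_\Omega$.

\section{Trace-preserving flows on a $\mathrm{II}_\infty$ factor}\label{flows}
In this chapter, $\gamma$ is a trace-preserving flow on a $\mathrm{II}_\infty$ factor $(C,\tau)$, and $p$ is a projection with $\tau(p)=1$. For a cocycle $w$, put
\[d(w)=\sup_{|t|\le1}\|\gamma^w_t(p)-p\|_2 .\]
We show that $d(w)$ can be made small (\ref{almost}). We then show that it can be decreased further by a small change of $pw$ (\ref{step}), and pass to the limit (\ref{vanish}).

\subsection{Notations}
Let $\theta$ be any flow preserving a trace. Let $\partial$ be its generator on $L^2$, and $\cD$ the set of bounded elements in the domain of $\partial$. Then $\partial$ is a derivation on the $*$-algebra $\cD$. For a bounded self-adjoint $h$, the cocycle with derivative $ih$ at $0$ gives a \emph{bounded perturbation} of $\theta$, with generator $\partial+i[h,\cdot]$.

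For self-adjoint $Y,Y'\in L^2$, there is a positive measure $\varpi$ on $\R^2$ such that $\|g(Y)-g(Y')\|_2^2=\int|g(s)-g(s')|^2d\varpi$ for Borel functions $g(s)=O(|s|)$ (see \cite{C}, I.1). Take $Y'=\theta_t(Y)$ and let $t\to0$. For a Lipschitz function $g$ with $g(0)=0$, we get $\|\partial g(Y)\|_2\le\|g'\|_\infty\|\partial Y\|_2$. If $g'$ vanishes outside $\{1\le|s|\le2\}$, the map $s\mapsto g(s/\cdot)$ is $\|g'\|_\infty$-Lipschitz into $L^2(\R_+,\lambda\,d\lambda)$. By Fatou's lemma, we then have
\begin{equation}\label{level}
\int_0^\infty\|\partial g(Y/\lambda)\|_2^2\,\lambda\,d\lambda\le\|g'\|_\infty^2\|\partial Y\|_2^2 .
\end{equation}

Call $x$ \emph{smooth} if $L(x)=\sup_{t\ne0}\|\theta_t(x)-x\|/|t|$ is finite. For self-adjoint $a$ and $g\in C_c^\infty(\R)$, Fourier inversion gives $L(g(a))\le L(a)\int|s\hat g(s)|\,ds$. This has two consequences for a smooth self-adjoint $a$.

\smallskip
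\emph{Gaps.} If $\lambda\notin\operatorname{Sp}a$, the projection $e=1_{(\lambda,\infty)}(a)$ is smooth. A smooth finite projection $e$ is fixed by the bounded perturbation with $h=i[\partial e,e]$.

\smallskip
\emph{Slicing.} Suppose that $\operatorname{Sp}a$ contains an interval $I$. Cut $I$ into $n$ equal parts, and apply to $a$ a bump function supported in the part of least trace. We get $y\ge0$ with
\[\|y\|=1,\qquad\|y\|_2^2\le\tau(1_I(a))/n,\qquad L(y)\le c_0\,nL(a)/|I|,\]
where $c_0$ is an absolute constant.

\subsection{Lemma}\label{small}
{\it For every $c>0$, there are a flow equivalent to $\gamma$ and a self-adjoint $x\in C$ with $\|x\|=1$, $L(x)\le c$ and $\|x\|_2\le c$.}

\begin{proof}
Suppose that this fails for some $c$.

(a) \emph{No flow equivalent to $\gamma$ fixes a non-zero finite projection.} Any such projection has trace at least $c^2$. If there is one, choose $e$, fixed by $\theta$, whose trace is less than twice the infimum of these traces. Then the $\mathrm{II}_1$ factor $eCe$ has no non-trivial smooth projection. So $\theta$ is ergodic on it, and its smooth self-adjoint elements have connected spectrum.

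The Arveson spectrum of an ergodic flow equals its Connes spectrum, so it is a closed subgroup of $\R$. If it were discrete, $eCe$ would be generated by one eigen-unitary. It is therefore $\R$. For each $\eps>0$, take a self-adjoint $a\in eCe$ of norm $1$ with Arveson spectrum in $\{\eps/2\le|\xi|\le\eps\}$. Then $\tau(a)=0$, and $L(a)\le\eps$ by Bernstein's inequality. So $\operatorname{Sp}a$ is an interval of length at least $1$. Slicing, with $n$ large and then $\eps$ small, gives a contradiction.

(b) By (a), the spectrum of any smooth positive $a\in C\cap L^2$ of norm $1$ contains $[1/2,1]$. By slicing, we reach a contradiction if we find such elements with $\|a\|_2$ bounded and $L(a)\to0$.

(c) By \ref{stab}(i) and Takesaki duality, we may assume that $C=D\rtimes_\beta\R$, that $\gamma$ is the dual flow, and that $\tau$ is dual to a $\beta$-invariant trace on $D$. Let $e^{isX}$ be the canonical unitaries. With suitable normalizations, $\gamma_t(X)=X-t$ and $\|g(X)y\|_2=\|g\|_2\|y\|_2$ for $y\in D$. A bounded perturbation of $\beta$ only changes $X$ into $X+h$.

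The algebra $D$ is diffuse. Indeed, the central support of a minimal projection would be $\beta$-invariant, hence equal to $1$. Then $D$ would be a type I factor, and $C$ would not be a factor.

We claim that there is a constant $K$ with the following property. For arbitrarily large $\ell$, after a bounded perturbation of $\beta$, there is $y\in D^+$ with
\[\|y\|=1,\qquad\|y\|_2^2\le K/\ell,\qquad L_\beta(y)\le\ell .\]
If the spectrum of some smooth self-adjoint element of $D\cap L^2$ contains an interval, this follows by slicing. Otherwise, gaps give a non-zero smooth finite projection $e\in D$. For any such $e$, the algebra $eDe$ contains a non-scalar smooth self-adjoint element, hence a non-zero smooth projection of trace at most $\tau(e)/2$. So we can take for $y$ a smooth projection of arbitrarily small trace, and perturb $\beta$ so as to fix it. This proves the claim.

Fix a non-zero $g_0\in C_c^\infty(\R)$ with $0\le g_0\le1$ and $\|g_0'\|_2\le\|g_0\|_2/2$. Put $g(s)=g_0(s/\ell)$ and $a=g(X)yg(X)$. Then $\|a\|_2^2\le K\|g_0\|_2^2$ and $L_\gamma(a)\le2\|g_0'\|_\infty/\ell$. Moreover,
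\[\int\gamma_t(a)\,dt=\frac1{2\pi}\int|\hat g(s)|^2\beta_s(y)\,ds .\]
The right side has norm at least $\|g\|_2^2-\ell\|g\|_2\|g'\|_2\ge\ell\|g_0\|_2^2/2$. Since $a\le\|a\|1_{\operatorname{supp}g}(X)$, the left side has norm at most $\ell\,|\operatorname{supp}g_0|\,\|a\|$. So $\|a\|$ is bounded below independently of $\ell$, and the elements $a/\|a\|$ are as required in (b).
\end{proof}

\subsection{Lemma}\label{almost}
{\it We have $\inf_wd(w)=0$.}

\begin{proof}
Fix $0<\eps<1$, and take a flow $\theta$ and an element $x$ from \ref{small}, with $c=\eps/5$. We claim that there is a non-zero positive $y\in\cD$, with support of trace at most $\eps$, such that $\|\partial y\|_2\le\eps\|y\|_2$.

Suppose not, and put $S=\frac\eps4\int e^{-\eps|t|/2}\theta_t\,dt$. Let $z\in C^+$ with $\tau(z)=1$, and let $a=S(z)$. Then $\pm\partial a\le\frac\eps2a$, so $\|\partial a\|_2\le\frac\eps2\|a\|_2$. The support of $y=(a-1/\eps)_+$ has trace at most $\eps$, so $\|y\|_2\le\|\partial y\|_2/\eps\le\|a\|_2/2$. Also $\|a-y\|_2^2\le1/\eps$. Hence $\|S(z)\|_2\le2\eps^{-1/2}$. As $S$ is symmetric for the trace, $\|S(x)\|\le2\eps^{-1/2}c<1/2$. But $\|S(x)-x\|\le2c/\eps<1/2$, which contradicts $\|x\|=1$.

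Now put $e_u=1_{(u,\infty)}(y^2)$. We have $\int_0^\infty\tau(e_u)\,du=\|y\|_2^2$, and the joint distribution gives
\[\int_0^\infty\|\theta_t(e_u)-e_u\|_2^2\,du\le2\|y\|_2\|\theta_t(y)-y\|_2\le2\eps|t|\,\|y\|_2^2 .\]
So, for some non-zero $e=e_u$, the function $f(t)=\|\theta_t(e)-e\|_2$ satisfies $\int_{-1}^1f^2\le2\eps\tau(e)$. It is even and subadditive, so $f^2\le8\eps\tau(e)$ on $[-1,1]$.

In $(C\otimes F,\theta\otimes\id)$, take the sum of $\lfloor1/\tau(e)\rfloor$ copies of $e$. Add a projection of trace less than $\eps$ to reach trace $1$. Transport the result to $C$ by \ref{stab}(i), and conjugate it onto $p$ by a unitary. This gives $w$ with $d(w)\le\sqrt{8\eps}+2\sqrt\eps$.
\end{proof}

\subsection{Lemma}\label{patch}
{\it For $0<\eta\le1/16$, there is a constant $K$ with the following property. Let $\theta$ be a flow on $Q=M_2(C)$ which preserves $\tau\otimes\Tr$ (still denoted $\tau$) and fixes the diagonal units $f_1,f_2$. Let $k\in\cD$ be a diagonal positive contraction with support $q$, and let $\eps>0$. Assume that
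\[\tau(f_j1_{\{1\}}(k))\ge1-\eta,\qquad\tau(f_jq)\le2\quad(j=1,2),\qquad\|\partial k\|_2\le\eps .\]
Then there are a contraction $x\in\cD\cap f_2qQqf_1$ and a self-adjoint $h\in f_1qQqf_1$ such that}
\[\|x\|_2^2\ge1-10\eta,\qquad\|\partial x-ixh\|_2\le K\eps .\]

\begin{proof}
Let $u$ be the even function equal to $0$ on $[0,1]$ and to $1$ on $[1+\eta,\infty)$. Let $g$ be the odd function equal to $0$ on $[0,1+\eta]$ and to $1$ on $[1+2\eta,\infty)$. Both are affine in between. For $\xi\in\R$, let $\partial_\xi=\partial-i\xi[f_2,\cdot]$, the generator of $\Ad e^{-it\xi f_2}\circ\theta_t$.

A \emph{piece} is a pair $(\xi,Z)$, where $Z=qZq\in\cD$ is self-adjoint and off-diagonal. We attach to it the diagonal element $b=u(Z)$, the off-diagonal element $y=g(Z)$, and the numbers
\[m=\tau(f_11_{(1,\infty)}(|Z|)),\quad n=\tau(f_11_{[1+2\eta,\infty)}(|Z|)),\quad E=\|\partial b\|_2^2+\|\partial_\xi y\|_2^2 .\]
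Note that $(1-b^2)y=0$, and that the support of $b$ has trace $m$ under each $f_j$. A well-ordered family of pieces is \emph{admissible} if
\begin{gather*}
Z_jy_i=0\quad(i<j),\qquad n_i\ge(1-8\eta)m_i>0,\\
\eps^2+\sum E_i\le\eps^2\exp\Big(K_1\sum m_i\Big),
\end{gather*}
where $K_1$ depends only on $\eta$ and is fixed below. The $y_i$ then have orthogonal supports under $q$. So the family is countable and $\sum m_i\le4$. By Zorn's lemma, some admissible family has no proper admissible end-extension. We show that it satisfies $\sum m_i>1-2\eta$. Suppose not.

(a) \emph{The unused region.} For a finite set $I$ of indices, let $P$ be the ordered product of the $1-b_i^2$, $i\in I$. Write $P=P_i(1-b_i^2)P_i'$, where $P_i$ and $P_i'$ collect the earlier and the later factors. Since $b_i^2\le1-(1-b_i^2)^2$, telescoping gives $\sum P_ib_i^2P_i^*\le1$ and $\sum P_i'^*b_i^2P_i'\le1$. Therefore
\[\|\partial P\|_2=\Big\|\sum P_i(b_i\,\partial b_i+\partial b_i\,b_i)P_i'\Big\|_2\le2\Big(\sum E_i\Big)^{1/2}.\]
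Inserting the factor of index $i$ changes $kP$ by at most $2m_i$ in $L^1$. So, as $I$ grows, $kP$ converges in $L^1$ and in $L^2$ to a diagonal contraction $c=qcq\in\cD$, with
\[\|\partial c\|_2^2\le\kappa^2:=5\Big(\eps^2+\sum E_i\Big).\]
We have $cy_i=0$ for all $i$, because the later factors fix $y_i$ and the $i$-th one kills it.

Let $e$ be the infimum of $1_{\{1\}}(k)$ and of the kernel projections of the $b_i$. Then $ce=c^*e=e$ and $\tau(f_je)\ge\eta$. As $Q$ is a factor, there is a partial isometry $v\in f_2eQef_1$ with $\|v\|_2^2=\eta$. It satisfies $c^*vc=v$.

(b) \emph{Choice of $\xi$.} Put $t_0=\sqrt\eta/(4\kappa)$. Take $\chi\in C_c^1(-t_0,t_0)$ with $\|\chi\|_2=1$ and $\|\chi'\|_2\le2/t_0$, and put
\[z_\xi=c^*\Big(\int\chi(t)e^{-i\xi t}\theta_t(v)\,dt\Big)c .\]
For $|t|\le t_0$, we have $\|c^*\theta_t(v)c-\theta_t(c^*vc)\|_2\le2t_0\kappa=\sqrt\eta/2$. Plancherel's formula and the Leibniz rule give
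\[\frac1{2\pi}\int\|z_\xi\|_2^2\,d\xi\ge\frac\eta4,\qquad
\frac1{2\pi}\int\|\partial_\xi z_\xi\|_2^2\,d\xi\le\Big(2\kappa+\frac{2\sqrt\eta}{t_0}\Big)^2=100\kappa^2 .\]
Fix $\xi$ such that $z=z_\xi\ne0$ and $\|\partial_\xi z\|_2^2\le400\kappa^2\eta^{-1}\|z\|_2^2$.

(c) \emph{Choice of $Z$.} Consider the pieces $(\xi,(z+z^*)/\lambda)$ for $\lambda>0$, and integrate against $2\lambda\,d\lambda$. Using \eqref{level}, we get
\[\int m=\|z\|_2^2,\qquad\int(m-n)\le4\eta\|z\|_2^2,\qquad\int E\le K_0\kappa^2\|z\|_2^2,\]
where $K_0$ depends only on $\eta$. So, for some $\lambda$, we have $m>0$ and
\[\frac{m-n}{4\eta}+\frac E{K_0\kappa^2}\le2m .\]
This piece satisfies $n\ge(1-8\eta)m$ and $E\le10K_0m(\eps^2+\sum E_i)$. It also satisfies $Zy_i=0$ for all $i$. With $K_1=10K_0$, appending it gives an admissible family, which is a contradiction.

Finally, take a finite subfamily with $\sum m_i>1-2\eta$. Let $q_i$ be the support of $y_i$, and put $x=\sum f_2y_i^3f_1$ and $h=\sum\xi_if_1q_i$. Then $\|x\|\le1$ and $\|x\|_2^2\ge\sum n_i\ge1-10\eta$. Moreover,
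\[\partial x-ixh=f_2\Big(\sum(\partial_{\xi_i}y_i)y_i^2+\sum y_i\,\partial_{\xi_i}(y_i^2)\Big)f_1 .\]
Each of the two sums has orthogonal terms. So the norm is at most $3(\sum E_i)^{1/2}\le3e^{2K_1}\eps$.
\end{proof}

\subsection{Lemma}\label{step}
{\it For every $\kappa>0$, there is $\eps>0$ with the following property. If $d(w)\le\eps$ and $d(w')\le\eps$, there is a cocycle $w''$ with $d(w'')\le9d(w')$ and $\|p(w''_t-w_t)\|_2\le\kappa$ for $|t|\le1$.}

\begin{proof}
Fix $\eta\le1/16$ with $8\sqrt\eta<\kappa$; then $\eps$ will be small in terms of $\eta$ and $\kappa$. On $M_2(C)$, let $\theta_t=\Ad(w_t'\oplus w_t)\circ(\gamma_t\otimes\id)$. The element $a=\int_0^1\gamma_t^w(p)\,dt$ satisfies $\|a-p\|_2\le d(w)$ and $\|\partial a\|_2\le d(w)$. Define $a'$ in the same way from $w'$.

Let $\varphi$ be $0$ on $[0,1/3]$, $1$ on $[2/3,1]$, and affine in between. Put $k=\varphi(a')\oplus\varphi(a)$, so that $\|\partial k\|_2\le6\eps$. By the joint distribution, the spectral projections of $a$ and $a'$ for $(1/3,1]$ and $[2/3,1]$ are within $3\eps$ of $p$ in $L^2$. So \ref{patch} applies, and gives $x$ and $h$, which we view in $C$.

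We have $\|x-pxp\|_2\le6\eps$. Write $pxp=v|pxp|$, with $v$ a unitary of $pCp$. Then $\|pxp-v\|_2^2\le1-\|pxp\|_2^2$, so $\|x-v\|_2\le4\sqrt\eta$ for small $\eps$.

Let $\tilde w$ be the cocycle obtained from $w'$ by the bounded perturbation $h$. The unitary group $y\mapsto w_t\gamma_t(y)\tilde w_t^*$ on $L^2(C)$ has generator $y\mapsto\partial y-iyh$. Hence
\[\|w_t\gamma_t(v)-v\tilde w_t\|_2\le8\sqrt\eta+6K\eps\qquad(|t|\le1).\]
The element $b=\min(3a',1)$ equals $1$ on the support of $h$, so it commutes with $h$. Both $\|b-p\|_2$ and $\|\partial b\|_2$ are at most $3d(w')$. Therefore $d(\tilde w)\le9d(w')$, however large $\|h\|$ may be.

Put $z=v+1-p$ and $w_t''=z\tilde w_t\gamma_t(z^*)$. Then $d(w'')=d(\tilde w)$. For $|t|\le1$, the element $pw_t''=v\tilde w_t\gamma_t(z^*)$ is within $8\sqrt\eta+6K\eps$ of $w_t\gamma_t(vz^*)=w_t\gamma_t(p)$, which is within $\eps$ of $pw_t$.
\end{proof}

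\subsection{Theorem}\label{vanish}
{\it If $N$ is a $\mathrm{II}_1$ factor, every trace-preserving flow $\gamma$ on $N\otimes F$ descends.}

\begin{proof}
Take $p=1\otimes e_{11}$. Let $\eps_n\downarrow0$ correspond to $\kappa=2^{-n}$ in \ref{step}. By \ref{almost}, choose $w^1$ with $d(w^1)\le\eps_1$. Given $w^n$ with $d(w^n)\le\eps_n$, choose $w'$ with $d(w')\le\eps_{n+1}/9$, and let $w^{n+1}$ be the cocycle given by \ref{step}.

Then $v_t=\lim pw_t^n$ exists in $L^2$, uniformly on $[-1,1]$. Since $d(w^n)\to0$, the cocycle identity shows that it exists locally uniformly on $\R$, and that
\[v_tv_t^*=p,\qquad v_t^*v_t=\gamma_t(p),\qquad v_{s+t}=v_s\gamma_s(v_t).\]
So $w_t=\sum_j(1\otimes e_{j1})v_t\gamma_t(1\otimes e_{1j})$ is a cocycle, and $\gamma^w$ fixes $1\otimes F$ pointwise.
\end{proof}

\section{Tame von Neumann algebras}\label{tame}
In this chapter, we determine which algebras are tame (\ref{thtame}). Two lemmas deal first with flows which move the center.

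\subsection{Lemma}\label{box}
{\it Let $\gamma$ be a flow on $C$, and $z$ a central projection such that $\gamma$ does not fix $Z(C)z$ pointwise. Then $Cz$ has a non-zero direct summand of the form $L^\infty[0,1]\otimes P$.}

\begin{proof}
Realize $\gamma$ on $Z(C)$ by a continuous flow on a compact metric space, with a quasi-invariant measure. By the local cross-section theorem (\cite{NS}, V.2), the non-fixed points are covered by countably many boxes $[0,\ell)\cdot S$, with $S$ compact and $(u,s)\mapsto u\cdot s$ injective on $[0,\ell]\times S$. One of these boxes defines a central projection $e$ with $ez\ne0$.

Let $e_I$ be the projection of $I\cdot S$. For $0\le t<\ell$ and $x\in Ce$, put
\[\gamma'_t(x)=\gamma_t(xe_{[0,\ell-t)})+\gamma_{t-\ell}(xe_{[\ell-t,\ell)}).\]
This is an action of $\R/\ell\mathbb Z$ on $Ce$, which rotates the central unitary $u\cdot s\mapsto e^{2\pi iu/\ell}$. Fourier expansion gives $Ce\cong L^\infty(\mathbb T)\otimes P_0$, where $P_0$ is the fixed point algebra.

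Write $Z(P_0)=L^\infty(Y)$, so that $ez$ is a subset of $\mathbb T\times Y$. The normalized distribution functions of its non-null sections identify it, over $Y$, with a set $[0,1]\times Y'$. Thus $Cez\cong L^\infty[0,1]\otimes P_01_{Y'}$.
\end{proof}

Let $\theta^0$ be the suspension of a non-singular transformation with no equivalent $\sigma$-finite invariant measure \cite{O}. We view it as a flow on $L^\infty[0,1]$. By Fubini's theorem, $\theta^0_1\otimes\id$ preserves no weight on $L^\infty[0,1]\otimes Z$, for any abelian $Z\neq0$.

\subsection{Lemma}\label{wild}
{\it If $N\ne0$ is finite and $N\otimes F\cong L^\infty[0,1]\otimes P$, the flow $\theta^0\otimes\id_P$ is not tame.}

\begin{proof}
Equivalent flows agree on the center. So it suffices to show that, if a flow $\theta$ on $N$ preserves a weight $\nu$, it preserves a weight on $Z(N)$.

Let $E$ be the center-valued trace. Write $\nu=\tau(h\,\cdot)$, with $\tau$ a trace and $h$ positive and non-singular. The pair $(\tau,h)$ is unique up to a central rescaling. On each fiber, $c\mapsto E(ch(1+ch)^{-1})$ increases continuously and strictly from $0$ to $1$. So exactly one pair satisfies $E(h(1+h)^{-1})=1/2$. By uniqueness, this $\tau$ is $\theta$-invariant. Its restriction to $Z(N)$ is semi-finite, because $N$ is finite.
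\end{proof}

\subsection{Theorem}\label{thtame}
{\it $N$ is tame if and only if it has no scaling summand.}

\begin{proof}
A direct summand of a tame algebra is tame, since flows extend by the identity. So, for necessity, let $N$ be finite and let $\gamma$ scale a trace on $N\otimes F$. If $\gamma$ fixes the center pointwise, it does not descend, because an automorphism of $N$ which is trivial on $Z(N)$ preserves all traces. Otherwise, $N$ is not tame by \ref{box} and \ref{wild}.

Conversely, suppose that $N$ has no scaling summand. Let $Nz$ be its finite part and $\gamma$ a flow on $N\otimes F$. A semi-finite algebra $L^\infty[0,1]\otimes P\cong L^\infty(\R)\otimes P$ has a trace $e^udu\otimes\tau_P$ which is scaled by translation. So, by \ref{box}, $\gamma$ fixes $Z(N)z$ pointwise. By \ref{stab}(iii), we may now assume that $z=1$.

Disintegrate $\gamma$ over the center into flows $\gamma^y$ on $N_y\otimes F$, where the $N_y$ are finite factors. Then $\tau_y\circ\gamma_t^y=e^{-tc(y)}\tau_y$ for a measurable function $c$. If the set $\{c\ne0\}$ were not null, the flows $\gamma^y_{t/c(y)}$ would make it a scaling summand. So almost every $\gamma^y$ preserves the trace. It then descends, by \ref{vanish} in type II, and because it is inner in type I.

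Consider the pairs $(y,w)$, where $w$ is a $\gamma^y$-cocycle and $(\gamma^y)^w$ fixes every $1\otimes e_{ij}$. These conditions on a continuous unitary path need only be tested at rational times, so they define a Borel set. A measurable section of it gives a $\gamma$-cocycle $w$ with $\gamma^w=\theta\otimes\id$. The flow $\theta$ is trivial on $Z(N)$, so it preserves every trace.
\end{proof}

\section{Existence of Galois systems}\label{systems}
In this chapter, we show that a Galois action with tame invariant subalgebra belongs to a Galois system (\ref{thsystem}). Unlike in (\cite{E3}, 4.6), the flow $\rho$ need not be inner. We implement it spatially, and only then choose the weight $\psi_0$. We keep the notations of \ref{galois}.

\subsection{Lemma}\label{indep}
{\it (i) $G$, $\mu$, $\rho$ and $\gP(\ga)$ do not depend on $\psi_0$.

(ii) If $\ga$ is Galois, so is the action $\ga^\infty=\ga\otimes\id$ on $A\otimes F$, and $\gP(\ga^\infty)=\gP(\ga)^\infty$.}

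\begin{proof}
For $x\in\gN_{T_\ga}$, let $\Lambda(x):L^2(B)\to X$ be the operator $\Lambda_{\psi_0}(y)\mapsto\Lambda_{\psi_1}(xy)$. It does not depend on $\psi_0$. Indeed, for a balanced weight on $M_2(B)$, the corresponding operator $\Lambda(x\otimes1)$ commutes with the left and right matrix units, so its two diagonal blocks agree.

The relative tensor products for the various $\psi_0$ are canonically identified with the completion of $\operatorname{Hom}_{B^o}(L^2(B),X)\odot_BX$ (\cite{S}). There, $\Lambda_{\psi_1}(x)\otimes_{\psi_0}\zeta$ becomes $\Lambda(x)\otimes\zeta$. Let $x\in\gN_{T_\ga}$, and apply \eqref{G} to $xy_i$, where $y_i\in\gN_{\psi_0}$ is a bounded net tending strongly to $1$. We get
\[(1\otimes_NJeJ)\,G(\Lambda(x)\otimes\zeta)=\ga(x)(\zeta\otimes_\nu J\Lambda_\Phi(e)).\]
This formula determines $G$ and does not involve $\psi_0$. The other objects are defined from $G$, which gives (i).

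For $\ga^\infty$, the invariant subalgebra is $B\otimes F$, the operator-valued weight is $T_\ga\otimes\id$, and the standard space is $X\otimes L^2(F)$. The same formula shows that its isometry is $G\otimes1$. This gives (ii).
\end{proof}

\subsection{Theorem}\label{thsystem}
{\it Let $\ga$ be a Galois action whose invariant subalgebra $B$ is tame. Then $\ga$ belongs to a Galois system, and $\gP(\ga)$ is measurable.}

\begin{proof}
The flow $\rho'_t(y)=J_A\rho_t(J_AyJ_A)J_A$ on $B'$ fixes $A'$ pointwise. The $B'$-modules $X\otimes\ell^2$ and $L^2(B')\otimes\ell^2$ are faithful, separable and of infinite multiplicity, so they are isomorphic. The standard implementation of $\rho'$ therefore gives a unitary group $D_t$ on $X\otimes\ell^2$ with $D_t(y\otimes1)D_t^*=\rho'_t(y)\otimes1$.

Now $\Ad D_t$ is a flow on the commutant $B\otimes F$. By tameness, it has a cocycle $w$ such that $\Ad(w_tD_t)=\theta_t\otimes\id$ on $B\otimes F$, where $\theta$ preserves a weight $\psi_0$. The unitary group $w_tD_t$ commutes with $1\otimes F$, so it equals $d_t\otimes1$. The group $d_t$ implements $\theta$ on $B$ and $\rho'$ on $B'$. In particular, it commutes with $A'$, so $d_t\in A$.

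By \ref{indep}, we may work with this weight $\psi_0$. Put $z_t=J_Ad_tJ_A$. It implements $\rho_t$, and $z_ts(x)z_t^*=s(\theta_t(x))$. Since $\psi_0$ is $\theta$-invariant, $z_t$ preserves $D(X_s,\psi_0^o)$, and
\[\langle z_t\xi,z_t\xi'\rangle_{s,\psi_0^o}=\theta_t(\langle\xi,\xi'\rangle_{s,\psi_0^o}).\]
So $\xi\otimes_{\psi_0}\eta\mapsto z_t\xi\otimes_{\psi_0}d_t\eta$ is a unitary, which implements $\rho_t$ on $s(B)'\otimes_B1$. It permutes the vectors $\xi\otimes_{\psi_0}J_A\xi$, and these generate the positive cone of $L^2(s(B)')$ (\cite{S}, 3.1). It is therefore the standard implementation $K^{it}$ of $\rho_t$.

So (G4) applies. It shows that the modular group of the left-invariant weight sends $s(x)$ to $s(\sigma_t^{\psi_0}\theta_t(x))$. This flow preserves $\psi_0$, which gives \eqref{gamma}.
\end{proof}

\section{Haar operator-valued weights and descent}\label{haar}
In this chapter, we parametrize the left-invariant operator-valued weights of a measured quantum groupoid by the cocycles of its flow (\ref{torsor}). We use this to pass from $\gH^\infty$ to $\gH$ (\ref{descent}), and obtain a criterion valid for every Galois action (\ref{criterion}).

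\subsection{Proposition}\label{torsor}
{\it Let $\gG$ be a measured quantum groupoid with flow $\gamma$. The formula $(DT_w:DT)_t=\beta(w_t^*)$ defines a bijection $w\mapsto T_w$ from the $\gamma$-cocycles onto the left-invariant operator-valued weights. We have $\sigma_t^{T_w}\circ\beta=\beta\circ\gamma_t^w$.}

\begin{proof}
Let $T_1$ be left-invariant, and put $\Phi_1=\nu\alpha^{-1}T_1$. For $\eta\in H$ bounded with respect to both $\alpha$ and $\beta$, and $x\in\gN_{T_1}\cap\gN_{\Phi_1}$, we have
\[\Phi_1((\omega_\eta*\id)\Gamma(x^*x))=\langle T_1(x^*x),\omega_\eta\rangle .\]
This extends to all $x\in\gN_{\Phi_1}$. Indeed, put $x_n=x\,1_{[0,n]}(T_1(x^*x))$. Then $x_n\to x$ strongly and $\Lambda_{\Phi_1}(x_n)\to\Lambda_{\Phi_1}(x)$. The right side is a quadratic form, continuous for the norm of $H_{\Phi_1}$. The left side is a lower semi-continuous quadratic form, so its value at $x-x_n$ tends to $0$.

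Thus $\Phi_1$ and $\Phi$ are invariant weights, in the sense of (\cite{E2}, 7.6), for the action of the opposite groupoid $\gG^o$ on $M$ by the flipped coproduct. The invariant subalgebra of this action is $\beta(N)$. By (\cite{E2}, 7.7 and 7.10), the Connes cocycle of two invariant weights with the density property lies in the invariant subalgebra; for quantum groups, this is (\cite{V}, 3.9). The density property is automatic by \cite{OOT}. So $(DT_1:DT)_t=\beta(w_t^*)$, and $w$ is a $\gamma$-cocycle by \eqref{gamma}.

Conversely, let $w$ be a $\gamma$-cocycle. Then $u_t=\beta(w_t^*)$ is a $\sigma^\Phi$-cocycle commuting with $\alpha(N)$. So it is the derivative of a weight $\Phi_w=\nu\alpha^{-1}T_w$, and the formula for $\sigma^{T_w}$ is clear. It remains to prove invariance.

Write $\lambda_t=h^{it}$ on $L^2(\R)$, and let $W\in\beta(N)\otimes L^\infty(\R)$ be the function $s\mapsto u_s$. The cocycle identity gives $W\sigma_t^{\Phi\otimes\Tr_h}(W^*)=u_t\otimes1$. Hence
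\[\Phi_w\otimes\Tr_h=(\Phi\otimes\Tr_h)(W^*\cdot W).\]
Evaluate this on $x\otimes f$, where $f\geq0$ has rank one and $\Tr_h(f)=1$, and write $\Tr_h$ as a sum of vector functionals. We find slices $a_j\in\beta(N)$ of $W$ with $\Phi_w=\sum_j\Phi(a_j^*\cdot a_j)$. By uniqueness of operator-valued weights, $T_w=\sum_jT(a_j^*\cdot a_j)$.

If $x\in\gM_{T_w}^+$, each $a_j^*xa_j$ lies in $\gM_T^+$. Since $\Gamma(a_j)=1\otimes_Na_j$, we get
\[(\id*T_w)\Gamma(x)=\sum_j(\id*T)\Gamma(a_j^*xa_j)=T_w(x)\otimes_N1 .\qedhere\]
\end{proof}

In particular, the flow of a measurable Hopf-bimodule is well defined up to equivalence.

\subsection{Proposition}\label{descent}
{\it Let $\gH$ be a Hopf-bimodule with basis $N$. Suppose that $\gH^\infty$ is measurable, with flow $\gamma$.

(i) $\gH$ has a left-invariant operator-valued weight if and only if it has a right-invariant one, if and only if $\gamma$ descends.

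(ii) A weight $\nu_0$ on $N$ is part of a measured quantum groupoid structure on $\gH$ if and only if $\gamma$ is equivalent to a flow $\theta\otimes\id$ with $\nu_0\circ\theta_t=\nu_0$.}

\begin{proof}
The symbols $\alpha,\beta,T,\nu,\Phi,R$ refer here to $\gH^\infty$.

Let $S$ be left-invariant on $\gH$. By \ref{ampl} and \ref{torsor}, $S^\infty=T_w$ for some $w$. The group $\sigma^{S^\infty}$ fixes $\beta(1\otimes F)$ pointwise, so $\gamma^w=\theta\otimes\id$. If $S$ and $\nu_0$ belong to a measured quantum groupoid, then $\theta$ is its flow, and preserves $\nu_0$. If $S'$ is right-invariant on $\gH$, the same argument applied to $RS'^\infty R$ shows that $\gamma$ descends.

Conversely, let $\gamma^w=\theta\otimes\id$, and let $\nu_0$ be a weight on $N$. Put $\nu_1=\nu_0\otimes\Tr$, $\Phi_1=\nu_1\alpha^{-1}T_w$ and $\Psi_1=\Phi_1\circ R$. Both $\alpha(1\otimes F)$ and $\beta(1\otimes F)$ lie in the centralizer of $\Phi_1$, hence in that of $\Psi_1$. So
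\[\Phi_1=\Phi_0\otimes\Tr\otimes\Tr,\qquad\Psi_1=\Psi_0\otimes\Tr\otimes\Tr .\]
By Haagerup's theorem, $\Phi_0$ and $\Psi_0$ are the compositions of $\nu_0$ with operator-valued weights $S$ and $S'$, and we have $S^\infty=T_w$ and $S'^\infty=RT_wR$. By \ref{ampl}, $S$ is left-invariant and $S'$ is right-invariant. This proves (i).

Suppose now that $\theta$ preserves $\nu_0$. Then \eqref{gamma} holds for $\gH$, and it remains to show that $\sigma^{\Phi_1}$ and $\sigma^{\Psi_1}$ commute. Put $u_t=(D\nu_1:D\nu)_t$. We have $\nu\circ\gamma_{-s}=\nu$ and $\nu_1\circ\gamma_{-s}=\nu_1\circ\Ad w_s$. Therefore
\begin{equation}\label{comm}
w_s\gamma_s(u_t)=u_t\sigma_t^\nu(w_s).
\end{equation}
Let $\sigma_t=\sigma_t^\Phi$ and $\sigma_s'=R\sigma_sR$; these two groups commute. We have $\sigma_t^{\Phi_1}=\Ad c_t\circ\sigma_t$ and $\sigma_{-s}^{\Psi_1}=\Ad c'_s\circ\sigma'_s$, where $c_t=\alpha(u_t)\beta(w_t^*)$ and $c_s'=\alpha(w_s)\beta(u_s^*)$. Now
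\begin{align*}
c_t\sigma_t(c_s')&=\alpha(u_t\sigma_t^\nu(w_s))\,\beta(w_t\gamma_t(u_s))^*,\\
c'_s\sigma'_s(c_t)&=\alpha(w_s\gamma_s(u_t))\,\beta(u_s\sigma_s^\nu(w_t))^* .
\end{align*}
These are equal, by \eqref{comm} applied to $(s,t)$ and to $(t,s)$.
\end{proof}

\subsection{Theorem}\label{criterion}
{\it Let $\gK$ be either $\gP(\ga)$, for a Galois action $\ga$ of a measured quantum groupoid, or the deformation of a measured quantum groupoid by a 2-cocycle.

(i) $\gK^\infty$ is always measurable. Call its flow the obstruction flow of $\gK$.

(ii) $\gK$ has a left-invariant (equivalently, a right-invariant) operator-valued weight if and only if this flow descends.

(iii) $\gK$ is measurable if and only if this flow is tame.}

\begin{proof}
By (G5), we may assume that $\gK=\gP(\ga)$. The invariant subalgebra of $\ga^\infty$ is properly infinite, hence tame. So (i) follows from \ref{indep}(ii) and \ref{thsystem}. Then (ii) and (iii) follow from \ref{descent}.
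\end{proof}

\section{Application to deformation by 2-cocycles}\label{cocycles}
In this chapter, we show that every flow is the obstruction flow of a deformation (\ref{real}), and deduce the main theorem. The model used is a variant of the measured quantum groupoid attached to an action in (\cite{E1}, chapter 14). We check the axioms directly, and use no result of \cite{E3} before \ref{main}.

\subsection{Notations}
Let $\mathcal G$ be a second countable locally compact group and $\mathcal A$ its von Neumann algebra, on $\cK=L^2(\mathcal G)$. Let $\Gamma_{\mathcal G}(\lambda_g)=\lambda_g\otimes\lambda_g$, and let $\varphi$ be the Plancherel weight. It is left- and right-invariant, also after tensoring with any von Neumann algebra (\cite{KV}, 3.1).

Let $(g_s)$ be a one-parameter subgroup, on which the modular function equals $e^{cs}$. Write $\lambda_{g_s}=e^{isQ}$. Then $\Gamma_{\mathcal G}(Q)=Q\otimes1+1\otimes Q$ and $\sigma_t^\varphi(Q)=Q+ct$.

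Let $\theta$ be a flow on $C$ preserving a weight $\nu$, with standard implementation $U_s$ on $H_\nu$. Let $\cU\in\mathcal A\otimes\cL(H_\nu)$ be the function $s\mapsto U_s$ of $Q$. Then
\begin{equation}\label{U}
(\Gamma_{\mathcal G}\otimes\id)(\cU)=\cU_{23}\cU_{13},\qquad(\sigma_t^\varphi\otimes\id)(\cU)=\cU(1\otimes U_{ct}).
\end{equation}
Put $M=\mathcal A\otimes\cL(H_\nu)$, $\Gamma=\Gamma_{\mathcal G}\otimes\id$, and, for $n\in C$,
\[\alpha(n)=\cU(1\otimes n)\cU^*\in\mathcal A\otimes C,\qquad\beta(n)=1\otimes J_\nu n^*J_\nu .\]

\subsection{Proposition}\label{model}
{\it $\gH(Q)=(C,M,\alpha,\beta,\Gamma)$ is a measurable Hopf-bimodule, with flow $\sigma_t^\nu\theta_{-ct}$.}

\begin{proof}
We use \eqref{coord}. Since $M'=\mathcal A'\otimes1$, we get $M*M=\mathcal A\otimes\mathcal A\otimes\cL(H_\nu)$. By \eqref{U}, $\Gamma(\alpha(n))=(\id\otimes\alpha)(\alpha(n))=\alpha(n)\otimes_C1$. Clearly $\Gamma(\beta(n))=1\otimes_C\beta(n)$. The maps $\Gamma*\id$ and $\id*\Gamma$ are $\Gamma_{\mathcal G}$ applied to the first and to the second leg, so $\Gamma$ is coassociative.

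Let $E:\cL(H_\nu)\to C$ and $E':\cL(H_\nu)\to C'$ be the operator-valued weights with $\nu\circ E=\Tr(\Delta_\nu\,\cdot)$ and $\nu^o\circ E'=\Tr(\Delta_\nu^{-1}\,\cdot)$. By uniqueness, they commute with each $\Ad U_s$. So $\id\otimes E$ and $\id\otimes E'$ commute with $\Ad\cU$ on $\{Q\}''\otimes\cL(H_\nu)$. Put
\[T(x)=\alpha\big((\varphi\otimes E)(\cU^*x\,\cU)\big),\qquad T'(x)=1\otimes(\varphi\otimes E')(x).\]

Let $x=\cU y\,\cU^*\in M^+$ and $y_0=(\varphi\otimes\id)(y)$. By \eqref{U}, $\cU_{23}^*\Gamma(x)\cU_{23}=\cU_{13}\Gamma(y)\cU_{13}^*$. By the invariance of $\varphi$, the image of this element under $\id\otimes\varphi\otimes E$ is
\[(\id\otimes E)(\cU(1\otimes y_0)\cU^*)=\alpha(E(y_0))=T(x).\]
So $(\id\otimes T)\Gamma(x)=(\id\otimes\alpha)(T(x))$, which is left-invariance.

The unitary $\cU^*$ identifies the left module $\cK\otimes H_\nu$ with a multiple of $H_\nu$. So the mirror image of \eqref{coord} gives, for positive $Y\in M*M$,
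\[(T'*\id)(Y)=1\otimes\cU\,\big[(\varphi\otimes\id\otimes E')(\cU_{23}^*Y\cU_{23})\big]\,\cU^* .\]
For $Y=\Gamma(x)$ and $x_0=(\varphi\otimes\id)(x)$, the bracket equals $\cU^*(1\otimes E'(x_0))\cU$. Hence $(T'*\id)\Gamma(x)=1\otimes T'(x)$, which is right-invariance.

Finally, $U_s$ commutes with $\Delta_\nu$. By \eqref{U}, the modular groups of $\nu\alpha^{-1}T$ and $\nu\beta^{-1}T'$ are
\[\sigma_t^\varphi\otimes\Ad(U_{-ct}\Delta_\nu^{it})\qquad\text{and}\qquad\sigma_t^\varphi\otimes\Ad\Delta_\nu^{-it}.\]
They commute. The first induces $\sigma_t^\nu\theta_{-ct}$ on $\beta(C)$, and this flow preserves $\nu$.
\end{proof}

\subsection{Theorem}\label{real}
{\it Let $\nu_0$ be a weight on $N$, and $\gamma$ a flow on $N\otimes F$. There are a measured quantum groupoid with basis $N$ and weight $\nu_0$, and a 2-cocycle for it, such that the obstruction flow of the deformation is $\gamma$.}

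\begin{proof}
Let $\mathcal G$ be the group of the maps $z\mapsto az+b$ of $\C$, with $a\ne0$. Fourier transformation in $b$ gives
\[\mathcal A\cong L^\infty(\C)\rtimes\C^*\cong\cL(L^2(\C^*)).\]
Let $Q_0$ correspond to the subgroup $z\mapsto z+s$, and $Q_1$ to the subgroup $z\mapsto e^sz$. Their constants are $c_0=0$ and $c_1\ne0$. On $L^2(\C^*)$, $Q_0$ is multiplication by the real part, and $Q_1$ generates the translations along $\R$ in $\C^*\cong\R\times\mathbb T$. Both have Lebesgue spectrum of infinite multiplicity. So there is a unitary $u\in\mathcal A$ with $uQ_0u^*=Q_1$.

Let $C=N\otimes F$. By \ref{stab}(ii), we may assume that $\gamma$ preserves a weight $\nu$. It then commutes with $\sigma^\nu$, and $\theta_{-c_1t}=\sigma^\nu_{-t}\gamma_t$ defines a flow $\theta$ preserving $\nu$. By \ref{model}, $\gH(Q_0)$ has flow $\sigma^\nu$ and $\gH(Q_1)$ has flow $\gamma$. Write $\alpha_0,\alpha_1$ for their representations of $C$, and put
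\[\widetilde\Omega=(u^*\otimes u^*)\Gamma_{\mathcal G}(u)\otimes1\in\mathcal A\otimes\mathcal A\otimes\cL(H_\nu).\]
This unitary commutes with $1\otimes_C\beta(C)$. It commutes with $Q_0\otimes1+1\otimes Q_0$, hence with $\Gamma(\alpha_0(C))=\alpha_0(C)\otimes_C1$. It satisfies the cocycle identity, because it comes from a coboundary of $(\mathcal A,\Gamma_{\mathcal G})$. So it is a 2-cocycle of $\gH(Q_0)$.

The automorphism $\Theta=\Ad(u\otimes1)$ of $M$ fixes $\beta$ and sends $\alpha_0$ to $\alpha_1$. We have $\Theta*\Theta=\Ad(u\otimes u\otimes1)$, so
\[(\Theta*\Theta)\circ\Ad\widetilde\Omega\circ\Gamma=\Gamma\circ\Theta .\]
Thus $\gH(Q_0)_{\widetilde\Omega}\cong\gH(Q_1)$, by an isomorphism which is the identity on the basis.

By \ref{ampl}, $\gH(Q_0)=\gH^\infty$ and $\widetilde\Omega=\Omega\otimes1$, where $\gH$ has basis $N$ and $\Omega$ is a 2-cocycle of $\gH$. By Connes' cocycle theorem, $\sigma^\nu$ is equivalent to $\sigma^{\nu_0}\otimes\id$. So $\gH$ is measurable with weight $\nu_0$, by \ref{descent}. Finally, $(\gH_\Omega)^\infty\cong\gH(Q_1)$ has flow $\gamma$.
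\end{proof}

\subsection{Theorem}\label{main}
{\it For a von Neumann algebra $N$ with separable predual, the following are equivalent:

(i) for every measured quantum groupoid $(\gH,T,T',\nu)$ with basis $N$ and every 2-cocycle $\Omega$, the deformation $\gH_\Omega$ is measurable;

(ii) for every Galois action $\ga$ of a measured quantum groupoid with invariant subalgebra $N$, the Hopf-bimodule $\gP(\ga)$ is measurable;

(iii) $N$ is tame;

(iv) $N$ has no scaling summand.

\noindent When they hold, every Galois action with invariant subalgebra $N$ belongs to a Galois system.}

\begin{proof}
By \ref{thtame}, (iii) and (iv) are equivalent. By \ref{thsystem}, (iii) implies (ii) and the last assertion. By (G5), (ii) implies (i). By \ref{real} and \ref{descent}(ii), (i) implies (iii).
\end{proof}

\section{Examples}\label{examples}
In this last chapter, we spell out \ref{main} for sums of factors and for abelian algebras. The two obstructions of \ref{criterion} both occur.

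\subsection{Sums of factors}
A flow fixes every minimal central projection. So a countable direct sum of factors satisfies \ref{main} unless one of its terms $P$ is of type $\mathrm{II}_1$ and $P\otimes F$ has a trace-scaling flow. In particular, factors of type I, $\mathrm{II}_\infty$ and III are allowed, and so is every $\mathrm{II}_1$ factor whose fundamental group is not $\R_+^*$.

Let $\mathcal R$ be the hyperfinite $\mathrm{II}_1$ factor. Then $\mathcal R\otimes F$ is the core of the injective factor of type $\mathrm{III}_1$, so it has a trace-scaling flow. This flow does not descend. By \ref{real} and \ref{descent}(i), \emph{some measured quantum groupoid with basis $\mathcal R$ has a 2-cocycle deformation with no left-invariant and no right-invariant operator-valued weight}. This contradicts (\cite{E3}, 7.7(xiii)). The associated action $\ga_\Omega$ belongs to no Galois system, by (\cite{E3}, 5.11), which contradicts (\cite{E3}, 4.7).

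\subsection{Abelian bases}
An abelian algebra satisfies \ref{main} if and only if it is atomic. On $L^\infty[0,1]\otimes F$, the flow $\theta^0\otimes\id$ descends, but it is not tame (\ref{wild}). So \emph{some measured quantum groupoid with basis $L^\infty[0,1]$ has a 2-cocycle deformation which has both Haar operator-valued weights, but is not measurable}.

Take the ampliation of this example. It has a trace as weight on its basis $L^\infty[0,1]\otimes F$. Its deformation is measurable, by \ref{criterion}(i), but its flow preserves no trace. So the change of weight on the basis allowed in \ref{main} cannot be avoided.

\end{document}
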